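\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{On the face numbers of triangulated balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-theorem describes the face vectors of triangulated spheres. For triangulated balls, such a description was known only up to dimension four.
We characterize the face vectors of triangulated balls of dimensions five and six. In dimension five this confirms a conjecture of Kolins.
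The main step is a new necessary condition which holds in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A vector $(m_0,\dots,m_j)$ is called an {\em $M$-vector} if $m_0=1$ and some standard graded algebra has dimension $m_i$ in degree $i$ for all $i \leq j$.
By the $g$-theorem, $(h_0,\dots,h_d)$ is the $h$-vector of a triangulated $(d-1)$-sphere exactly when it is symmetric and its successive differences up to the middle form an $M$-vector.
This was proved for polytopes by Billera and Lee \cite{BL} and Stanley \cite{Stg}, and for spheres in \cite{Ad,PP,APP}.
In 1981 Billera and Lee \cite{BL2} proposed a corresponding characterization for triangulated balls.
Lee and Schmidt \cite{LS} verified it in dimensions three and four, but Kolins \cite{Ko} showed that it fails in all higher dimensions.
Kolins also found a construction of balls. He conjectured that every $h$-vector of a $5$-ball arises from it, after attaching simplices to the boundary in order to raise $h_1$.
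To our knowledge, no characterization was known in any dimension above four.
In this paper we solve the problem in dimensions five and six.

For integers $N,i \geq 1$, write $N=\binom{n_i}{i}+\binom{n_{i-1}}{i-1}+\cdots+\binom{n_s}{s}$ with $n_i>\cdots>n_s \geq s \geq 1$, and set
$$\delta_i(N)=\binom{n_i-1}{i-1}+\binom{n_{i-1}-1}{i-2}+\cdots+\binom{n_s-1}{s-1}, \qquad \delta_i(0)=0.$$
Our results are the following.

\begin{itemize}
\item[(a)] {\em Dimensions five and six:}
For $d \in \{6,7\}$, an integer vector $(h_0,\dots,h_d)$ is the $h$-vector of a triangulated $(d-1)$-ball if and only if $h_3 \geq h_4 \geq \cdots \geq h_d=0$, both $(h_i)_{i=0}^3$ and $(h_i-h_{d-i})_{i=0}^3$ are $M$-vectors, and
$$\delta_3\big(\max\{h_3-h_2,0\}\big)+\delta_2(h_2-h_{d-2}) \leq h_2-h_{d-1}$$
(Corollary \ref{main}). In particular, Kolins' conjecture is true.
\item[(b)] {\em A necessary condition in every dimension:}
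If $h$ is the $h$-vector of a $(d-1)$-ball, $j \leq \frac d2$ and $h_j>0$, then $h_1,\dots,h_{j-1}$ can be lowered so that both $(h_i-h_{i-1})_{i=0}^j$ and $(h_i-h_{d-i})_{i=0}^j$ become $M$-vectors (Theorem \ref{nec}).
\item[(c)] {\em Vertices, edges and triangles:}
In every dimension $\geq 5$, we determine the possible numbers of vertices, edges and triangles of a ball together with those of its boundary (Corollary \ref{low}).
\item[(d)] {\em Stacked boundary:}
In every dimension $\geq 5$, we characterize the $h$-vectors of balls whose boundary is a stacked sphere (Corollary \ref{stacked}).
\end{itemize}
We do not obtain a full characterization in dimension seven or higher. Example \ref{seven} shows that further conditions are needed there.

Our approach has parallels with the work of Murai and Nevo \cite{MN} on $r$-stacked manifolds.
They measure stackedness by comparing the $h$-vector of a manifold with the $g$-vector of its boundary.
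They also produce a new $M$-vector, the $\tilde g$-vector, by factoring the socle out of an Artinian reduction and controlling what remains with a Lefschetz element.
We make a similar comparison for balls which need not be stacked.
The difference between $h(\Delta)$ and $g(\partial \Delta)$ is the Hilbert function of the ideal generated by the interior faces, and we show that a Lefschetz element $w$ acts injectively on this ideal in low degrees.
Hence the elements killed by powers of $w$ are all visible on the boundary.
Factoring them out gives the two $M$-vectors in (b).
For the converse we follow Kolins \cite{Ko} and delete a shellable ball from the boundary of one of the stacked balls of Billera and Lee \cite{BL}.

Section 2 collects the facts on $h$-vectors and $M$-vectors that we use.
Section 3 proves the necessary condition, and Section 4 gives the construction.
The characterizations are derived in Section 5.

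\section{$h$-vectors and $M$-vectors}

Let $\Delta$ be a simplicial complex of dimension $d-1$. Its {\em $h$-vector} $h(\Delta)=(h_0(\Delta),\dots,h_d(\Delta))$ is given by
$$\sum_{i=0}^d h_i(\Delta)t^i=\sum_{F \in \Delta} t^{\#F}(1-t)^{d-\#F}.$$
Thus $h_0,\dots,h_i$ carry the same information as the numbers of faces with at most $i$ vertices.
We put $g_i=h_i-h_{i-1}$, where entries with an index out of range are zero.

Homology spheres and homology balls are always taken over $\ZZ/2\ZZ$. They include all triangulations of spheres and balls.
If $\Delta$ is a homology $(d-1)$-ball and $v$ is a new vertex, then $\partial \Delta$ and $\Delta \cup (v*\partial \Delta)$ are homology spheres.
The Dehn--Sommerville relations for balls \cite{MW} state that
\begin{equation}
\label{DS}
h_i(\Delta)-h_{d-i}(\Delta)=g_i(\partial \Delta) \quad \mbox{ for } 0 \leq i \leq d.
\end{equation}
In particular $h_d(\Delta)=0$, and the interior faces of $\Delta$ contribute $\sum_i h_{d-i}(\Delta)t^i$ to the sum defining $h(\Delta)$.

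Let $S=\RR[x_1,\dots,x_n]$. For a complex $\Delta$ whose vertices lie in $\{1,\dots,n\}$, let $I_\Delta \subset S$ be the ideal generated by the squarefree monomials of the non-faces.
Homology spheres, homology balls and cones over them are Cohen--Macaulay over $\RR$. So for such a complex of dimension $d-1$, and $d$ general linear forms $\Theta$, the ring $S/(I_\Delta+(\Theta))$ has Hilbert function $h(\Delta)$ \cite[Chapter II]{St}.
Here {\em general} means belonging to a suitable nonempty Zariski open set.
We need the Lefschetz theorem for spheres \cite{Ad,PP,APP}, in the version for characteristic zero given in \cite{KX}.

\begin{lemma}
\label{WLP}
Let $\Sigma$ be a homology $(e-1)$-sphere, let $\theta_1,\dots,\theta_e,w$ be general linear forms, and let $A=S/(I_\Sigma+(\theta_1,\dots,\theta_e))$.
Then $\times w:A_{i-1} \to A_i$ is injective when $i \leq \frac{e+1}2$ and surjective when $i \geq \frac{e+1}2$.
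\end{lemma}

Next we turn to $M$-vectors. Fix $j \geq 1$, and let $\PP$ be the set of integer sequences $\lambda=(\lambda_1,\dots,\lambda_j)$ with $0 \leq \lambda_1 \leq \cdots \leq \lambda_j$.
The {\em degree} $\deg \lambda$ is the number of positive entries, and $\PP_i$ is the set of sequences of degree at most $i$.
We identify $\lambda$ with the monomial $\prod_{\lambda_q>0}y_{\lambda_q}$.
We write $\lambda \leq \nu$ for the componentwise order, and {\em down-set} refers to this order.
We write $\lambda \prec \nu$ if $\lambda_q<\nu_q$ for the largest $q$ with $\lambda_q \neq \nu_q$.
This total order extends $\leq$, and the words {\em first} and {\em initial segment} refer to it.

\begin{lemma}[{Macaulay, see \cite[II.2]{St} and \cite[\S 4.2]{BH}}]
\label{Mac}
For nonnegative integers $m_0=1,m_1,\dots,m_j$, the following are equivalent.
\begin{itemize}
\item[(i)] $(m_0,\dots,m_j)$ is an $M$-vector.
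\item[(ii)] $\delta_i(m_i) \leq m_{i-1}$ for $1 \leq i \leq j$.
\item[(iii)] The set formed by the first $m_i$ monomials of degree $i$, for $i=0,\dots,j$, is closed under division.
\end{itemize}
\end{lemma}

For $i=2$, the inequality in (ii) is equivalent to $m_2 \leq \binom{m_1+1}2$.

\begin{lemma}
\label{count}
Let $1 \leq i \leq j$.
\begin{itemize}
\item[(i)] Exactly $\delta_i(N)$ of the first $N$ elements of $\PP_i$ lie in $\PP_{i-1}$. Hence $\delta_i(N)$ and $N-\delta_i(N)$ are nonnegative and nondecreasing in $N$.
\item[(ii)] Counting a finite nonempty down-set of $\PP$ by degree gives an $M$-vector.
\item[(iii)] For an $M$-vector, the set in Lemma \ref{Mac}(iii) is a down-set.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $\lambda \mapsto \{\lambda_{j-i+q}+q:1 \leq q \leq i\}$ identifies $\PP_i$ with the $i$-sets of positive integers in colexicographic order, and $\PP_{i-1}$ with those containing $1$.
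The first $N$ sets fall into consecutive groups of sizes $\binom{n_p}{p}$ for $p=i,\dots,s$. In the group with index $p$, exactly $\binom{n_p-1}{p-1}$ sets contain $1$.

(ii) A divisor of $\lambda$ is componentwise at most $\lambda$. So a down-set is closed under division, and is a basis of a standard graded algebra.

(iii) Let $\lambda$ belong to the set and let $\nu \leq \lambda$. Keep the last $\deg \nu$ entries of $\lambda$ and replace the others by zero. The result $\lambda'$ divides $\lambda$, so it belongs to the set. Since $\deg \lambda'=\deg \nu$ and $\nu \preceq \lambda'$, so does $\nu$.
\end{proof}

\section{A necessary condition for face numbers of balls}

In this section $\Delta$ is a homology $(d-1)$-ball with $d \geq 2$. We write $h_i=h_i(\Delta)$ and $k=\lfloor \frac d2 \rfloor$.

\subsection*{The ideal of interior faces}
Let $\Sigma=\Delta \cup (v*\partial \Delta)$, and let the variables of $S$ correspond to the vertices of $\Sigma$.
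Choose $d$ general linear forms $\Theta$, and put
$$I=I_\Delta+(\Theta), \qquad J=I_{\partial \Delta}+(\Theta).$$
Both ideals contain $x_v$, and $J/I$ is generated by the monomials of the interior faces of $\Delta$.

\begin{proposition}
\label{interior}
Let $w$ be a general linear form.
\begin{itemize}
\item[(i)] $h_k \geq h_{k+1} \geq \cdots \geq h_d=0$.
\item[(ii)] For $0 \leq i \leq k$, we have $\dim (S/J)_i=h_i-h_{d-i}$ and $\dim (J/I)_i=h_{d-i}$.
\item[(iii)] For $1 \leq i \leq k$, the map $\times w:(J/I)_{i-1} \to (J/I)_i$ is injective.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A=S/(I_\Sigma+(\Theta))$, so that $S/I=A/x_vA$.
By Lemma \ref{WLP}, the map $\times w:A_{i-1} \to A_i$ is surjective for $i \geq k+1$. The same then holds in $S/I$, which gives (i).

For (ii), apply Lemma \ref{WLP} to $\partial \Delta$, with the last member of $\Theta$ as the Lefschetz element.
This gives $\dim (S/J)_i=g_i(\partial \Delta)$ for $i \leq k$, and (ii) follows from \eqref{DS}.

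For (iii), let $C=S/(I_{v*\partial \Delta}+(\Theta))$. This ring has Hilbert function $h(\partial \Delta)$, and $C/x_vC=S/J$.
Comparing dimensions with (ii), we see that
\begin{equation}
\label{xv}
\times x_v:C_{i-1} \to C_i \ \mbox{ is injective for } i \leq k.
\end{equation}
Let $N$ be the kernel of the surjection $A \to C$. Then $J/I$ is the image of $N$ in $A/x_vA$. Also $x_vN=0$, because $x_vI_{v*\partial \Delta} \subset I_\Sigma$.

Suppose that $f \in N_{i-1}$ and $wf=x_vg$ for some $g \in A_{i-1}$, where $i \leq k$.
Then $x_vg$ vanishes in $C$, and so $g \in N$ by \eqref{xv}.
It follows that $wf=x_vg=0$ in $A$. Lemma \ref{WLP} now gives $f=0$.
\end{proof}

Parts (i) and (ii) are familiar consequences of the Lefschetz property, and go back to \cite{BL2} in the polytopal case. Part (iii) is the source of our new inequalities.

\subsection*{Powers of a general linear form}
We would like to factor out, in degree $i$, the elements killed by $w^{j-i}$.
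These spaces need not form an ideal, since the exponent drops as the degree grows.
The next lemma shows that they do so after a degeneration.
Its proof differentiates a relation with respect to $w$, a device known from the study of general hyperplane sections (see \cite{Gr}).

\begin{lemma}
\label{torsion}
Let $I \subset J$ be any homogeneous ideals of $S$, let $j \geq 1$, and let $w$ be a general linear form. For $0 \leq i \leq j$ put
$$P_i=J_i+(I:w^{j-i})_i.$$
Then each of the vectors
$$\big(\dim S_i/P_i\big)_{i=0}^j \quad \mbox{ and } \quad \big(\dim S_i/(P_i+wS_{i-1})\big)_{i=0}^j$$
is an $M$-vector or zero.
\end{lemma}

\begin{proof}
Let $\overline S=S/(w)$. For $0 \leq s \leq i \leq j$, define
$$E_{i,s}=\{\overline f: f \in S_{i-s} \mbox{ and } w^sf \in P_i\} \subset \overline S_{i-s}.$$
These are the successive quotients of the filtration of $P_i$ by powers of $w$. Hence $\dim P_i=\sum_s \dim E_{i,s}$.
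We claim that, for $i<j$,
\begin{equation}
\label{closed}
E_{i,s} \subset E_{i+1,s+1} \quad \mbox{ and } \quad \overline S_1 \cdot E_{i,s} \subset E_{i+1,s}.
\end{equation}
The first inclusion holds because $wP_i \subset P_{i+1}$.

For the second, put $m=j-i \geq 1$ and consider the linear map
$$\Phi_w:S_{i-s} \oplus J_i \to (S/I)_j, \qquad (f,g) \mapsto w^m(w^sf-g).$$
Its matrix depends polynomially on $w$. As $w$ is general, we may assume that, for all $i$ and $s$, the rank of $\Phi_w$ is the largest attained by any linear form.
Take an element of $E_{i,s}$. It equals $\overline f$ for some $(f,g) \in \ker \Phi_w$. Let $y \in S_1$.
The rank of $\Phi_{w+ty}$ is constant for small real $t$. So there is a smooth curve $(f_t,g_t) \in \ker \Phi_{w+ty}$ with $(f_0,g_0)=(f,g)$. Thus
$$(w+ty)^{m+s}f_t-(w+ty)^mg_t \in I_j.$$
Differentiate at $t=0$, and write $f' \in S_{i-s}$ and $g' \in J_i$ for the derivatives of $f_t$ and $g_t$. We obtain
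$$w^{m-1}\Big[w^s\big((m+s)yf+wf'\big)-(myg+wg')\Big] \in I.$$
Since $myg+wg' \in J$, this shows that $w^s((m+s)yf+wf') \in P_{i+1}$.
Therefore $(m+s)\overline y \overline f \in E_{i+1,s}$. As $m+s \neq 0$, the claim follows.

Let $z$ be a new variable of degree one.
By \eqref{closed}, the space $\bigoplus_{i,s}E_{i,s}z^s$, together with all forms of degree $>j$, is an ideal of $\overline S[z]$. The Hilbert function of the quotient is the first vector.
Similarly, $\bigoplus_i E_{i,0}$ together with all forms of degree $>j$ is an ideal of $\overline S$, and its quotient gives the second vector.
\end{proof}

\subsection*{Two $M$-vectors}
We can now prove the necessary condition.

\begin{theorem}
\label{nec}
Let $\Delta$ be a homology $(d-1)$-ball with $h$-vector $(h_0,\dots,h_d)$. Let $1 \leq j \leq \frac d2$ and suppose that $h_j>0$.
Then there are integers $u_0=1,u_1,\dots,u_{j-1},u_j=h_j$, with $u_i \leq h_i$ for all $i$, such that
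$$(u_0,u_1-u_0,\dots,u_j-u_{j-1}) \quad \mbox{ and } \quad (u_0-h_d,u_1-h_{d-1},\dots,u_j-h_{d-j})$$
are both $M$-vectors.
\end{theorem}

\begin{proof}
Let $I \subset J$ be the ideals of Proposition \ref{interior} and let $w$ be general. Put
$$K_i=(I:w^{j-i})_i, \qquad u_i=\dim S_i/K_i.$$
Clearly $u_i \leq h_i$ and $u_j=h_j>0$.
Apply Lemma \ref{torsion} to the pair $I \subset I$. It shows that $(u_i)_{i=0}^j$ is an $M$-vector, so $u_0=1$.
Since $K_i \cap wS_{i-1}=wK_{i-1}$, the second vector in that lemma has entries $u_i-u_{i-1}$. Hence it is nonzero, and is an $M$-vector.

By Proposition \ref{interior}(iii), multiplication by $w^{j-i}$ is injective on $(J/I)_i$. In other words, $J_i \cap K_i=I_i$. Therefore
$$\dim S_i/(J_i+K_i)=u_i-\dim (J/I)_i=u_i-h_{d-i}.$$
This number is $1$ for $i=0$. Lemma \ref{torsion}, applied to $I \subset J$, completes the proof.
\end{proof}

\section{Balls in the boundary of a stacked ball}

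Kolins \cite{Ko} constructed balls as complements of shellable balls in Billera--Lee spheres.
The theorem below is a version of his result in which the $h$-vector may reach its maximum at any index $j \leq \frac d2$. We include a complete proof.

\begin{theorem}
\label{suf}
Let $1 \leq j \leq \frac d2$, and let $h=(h_0,\dots,h_d)$ be an integer vector with $h_j \geq h_{j+1} \geq \cdots \geq h_d=0$. Suppose that
$$(h_0,h_1-h_0,\dots,h_j-h_{j-1}) \quad \mbox{ and } \quad (h_0-h_d,h_1-h_{d-1},\dots,h_j-h_{d-j})$$
are $M$-vectors. Then $h$ is the $h$-vector of a PL $(d-1)$-ball.
\end{theorem}

We use three standard facts.
First, suppose that the facets of a pure complex are ordered, and that each facet $F$ has a subset $R(F)$ with two properties: $R(F)$ lies in no earlier facet, and $F \setminus \{x\}$ lies in an earlier facet for each $x \in R(F)$.
Then the order is a shelling, and $h_i$ is the number of facets with $\#R(F)=i$.
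Second, a shellable complex is a PL ball if every ridge lies in at most two facets and some ridge lies in only one \cite[Theorem 11.4]{Bj}.
Third, the closure of the complement of a full-dimensional PL ball in a PL sphere is a PL ball \cite[Corollary 3.13]{RS}.

\subsection*{The stacked ball}
Let $\sigma=\{v_0,\dots,v_{d-2j}\}$ be a set disjoint from the positive integers. For $\lambda \in \PP$, define
$$G(\lambda)=\sigma \cup \bigcup_{q=1}^j \{\lambda_q+2q-1,\lambda_q+2q\}, \qquad \rho(\lambda)=\{\lambda_q+2q:\lambda_q>0\}.$$
Then $\#G(\lambda)=d+1$ and $\#\rho(\lambda)=\deg \lambda$.
These are the facets used by Billera and Lee \cite{BL} and by Kalai \cite{Ka1}, and the next lemma is the usual argument for their shellability.

\begin{lemma}
\label{gale}
Let $\lambda,\nu \in \PP$.
\begin{itemize}
\item[(i)] If $x \in \rho(\lambda)$, then $G(\lambda) \setminus \{x\} \subset G(\lambda')$ for some $\lambda'<\lambda$.
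\item[(ii)] If $\rho(\lambda) \subset G(\nu)$, then $\lambda \leq \nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x=\lambda_q+2q$. Obtain $\lambda'$ by subtracting $1$ from each $\lambda_p$ with $p \leq q$ and $\lambda_p=\lambda_q$. This moves an interval ending at $x$ one step to the left.

(ii) The elements of $\rho(\lambda)$ differ by at least $2$, so they lie in distinct pairs of $G(\nu)$.
Hence, if $\lambda_q>0$, the element $\lambda_q+2q$ lies in the $p$th pair of $G(\nu)$ for some $p \leq q$.
This gives $\lambda_q+2q \leq \nu_p+2p \leq \nu_q+2q$.
\end{proof}

Now let $h$ be as in Theorem \ref{suf}, and put $a_i=h_i-h_{i-1}$ for $0 \leq i \leq j$.
Let $\cA \subset \PP$ consist of the first $a_i$ elements of degree $i$, for each $i$. It is a down-set by Lemma \ref{count}(iii).
Let $\Lambda$ be the complex with facets $G(\lambda)$, $\lambda \in \cA$.
By Lemma \ref{gale}, the order $\prec$ is a shelling of $\Lambda$, and $h(\Lambda)=(a_0,\dots,a_j,0,\dots,0)$.

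Every maximal run of consecutive integers in $G(\lambda)$ has even length.
Deleting an integer leaves exactly one odd run, and evenness can be restored only by adding an integer at one of the two ends of this run.
A ridge obtained by deleting a vertex of $\sigma$ lies in just one facet.
Hence $\Lambda$ is a PL $d$-ball. (It is $j$-stacked, by \cite[Theorem 3.1]{MN}.)
By \eqref{DS} and symmetry, the PL sphere $\partial \Lambda$ has $h$-numbers
$$H_i=h_{\min\{i,\,j,\,d-i\}} \qquad (0 \leq i \leq d).$$

\subsection*{The deleted ball}
Put $b_i=H_i-h_{d-i}$ for $0 \leq i \leq d$.
The hypotheses of Theorem \ref{suf} show that $(b_0,\dots,b_j)$ is an $M$-vector, that $b_j \geq b_{j+1} \geq \cdots \geq b_{d-j}=0$, and that $b_i=0$ for $i>d-j$.

For $0 \leq i \leq d-j$, let $\cA_i$ be the set of elements of $\cA$ of degree at most $i$. It has $H_i \geq b_i$ elements.
Let $\cB_i$ consist of the first $b_i$ of them. Each $\cB_i$ is a down-set.

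\begin{lemma}
\label{nested}
For $1 \leq i \leq d-j$, we have $\cB_i \cap \cA_{i-1} \subset \cB_{i-1}$.
\end{lemma}

\begin{proof}
Both sides are initial segments of $\cA_{i-1}$, so it is enough to prove that $\#(\cB_i \cap \cA_{i-1}) \leq b_{i-1}$.
For $i>j$ this follows from $b_i \leq b_{i-1}$. Let $i \leq j$.

If $\cB_i$ contains all elements of $\cA$ of degree $i$, then
$$\#(\cB_i \cap \cA_{i-1})=b_i-a_i=h_{i-1}-h_{d-i} \leq h_{i-1}-h_{d-i+1}=b_{i-1}.$$

Otherwise, choose $\nu \in \cA \setminus \cB_i$ of degree $i$. We claim that every $\lambda \in \PP_i$ with $\lambda \prec \nu$ lies in $\cA$.
Let $\lambda^+$ be obtained from $\lambda$ by changing the zeros among its last $i$ entries to ones.
Let $q$ be the last position where $\lambda$ and $\nu$ differ. If $\lambda_q>0$ then $\lambda^+ \prec \nu$, and if $\lambda_q=0$ then $\lambda^+ \leq \nu$.
Since $\deg \lambda^+=i$, in both cases $\lambda^+ \in \cA$. As $\lambda \leq \lambda^+$, the claim follows.

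All elements of $\cB_i$ precede $\nu$. By the claim, $\cB_i$ is therefore an initial segment of $\PP_i$.
Lemmas \ref{count}(i) and \ref{Mac} give $\#(\cB_i \cap \cA_{i-1})=\delta_i(b_i) \leq b_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suf}]
Define distinct vertices $e_0,\dots,e_{d-j}$ by
$$e_i=2(j-i) \ \mbox{ for } i<j, \qquad e_i=v_{i-j} \ \mbox{ for } i \geq j.$$
If $\deg \lambda \leq i$, then $e_i \in G(\lambda) \setminus \rho(\lambda)$. For $\lambda \in \cB_i$, put
$$F(\lambda,i)=G(\lambda) \setminus \{e_i\}, \qquad R(\lambda,i)=\rho(\lambda) \cup \{e_p:\deg \lambda \leq p<i\}.$$
Then $R(\lambda,i)$ is an $i$-element subset of $F(\lambda,i)$.

Each $F(\lambda,i)$ is a facet of $\partial \Lambda$. This is clear if $e_i \in \sigma$.
If $i<j$, the odd run of $F(\lambda,i)$ is $\{1,\dots,e_i-1\}$, and it can be extended only to the right.

Let $\Gamma \subset \partial \Lambda$ be generated by the sets $F(\lambda,i)$ with $0 \leq i \leq d-j$ and $\lambda \in \cB_i$.
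Order these sets by increasing $i$, and by $\prec$ for fixed $i$. We check that this is a shelling.

Let $x \in R(\lambda,i)$.
If $x=e_p$, then $\lambda \in \cB_p$ by repeated use of Lemma \ref{nested}, and $F(\lambda,i) \setminus \{x\} \subset F(\lambda,p)$.
If $x \in \rho(\lambda)$, take $\lambda'$ as in Lemma \ref{gale}(i). Then $\lambda' \in \cB_i$, and $F(\lambda,i) \setminus \{x\} \subset F(\lambda',i)$.
In both cases we have found an earlier facet.

Next suppose that $R(\lambda,i) \subset F(\nu,p)$ with $p \leq i$.
By Lemma \ref{gale}(ii) we have $\lambda \leq \nu$, so $\deg \lambda \leq \deg \nu \leq p$.
If $p<i$, then $e_p$ lies in $R(\lambda,i)$ but not in $F(\nu,p)$, which is impossible.
So $p=i$ and $\lambda \preceq \nu$. Thus $F(\nu,p)$ does not come before $F(\lambda,i)$.

We have shown that $\Gamma$ is shellable with $h(\Gamma)=(b_0,\dots,b_d)$.
It has fewer facets than $\partial \Lambda$, because $\sum_i b_i<\sum_i H_i$. Hence $\Gamma$ is a PL ball, and the remaining facets of $\partial \Lambda$ generate a PL ball $\Delta$.
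The faces of $\partial \Lambda$ outside $\Delta$ are the interior faces of $\Gamma$. By the remark after \eqref{DS},
$$h_i(\Delta)=H_i-b_{d-i}=H_i-H_{d-i}+h_i=h_i. \qedhere$$
\end{proof}

\begin{remark}
\label{attach}
Coning a new vertex over a facet of the boundary of a PL ball gives another PL ball. This raises $h_1$ by one and leaves the other $h$-numbers unchanged.
Starting from a simplex, we obtain in this way every vector $(1,h_1,0,\dots,0)$ with $h_1 \geq 0$.
\end{remark}

\section{Characterizations of face numbers}

For $d \geq 6$ and an integer vector $h=(h_0,\dots,h_d)$, consider the conditions
\begin{itemize}
\item[(A)] $(h_0,h_1,h_2,h_3)$ is an $M$-vector;
\item[(B)] $(h_0-h_d,h_1-h_{d-1},h_2-h_{d-2},h_3-h_{d-3})$ is an $M$-vector;
\item[(C)] $\delta_3\big(\max\{h_3-h_2,0\}\big)+\delta_2(h_2-h_{d-2}) \leq h_2-h_{d-1}$.
\end{itemize}

\begin{theorem}
\label{char}
Let $d \geq 6$.
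\begin{itemize}
\item[(i)] The $h$-vector of every homology $(d-1)$-ball satisfies {\rm (A)}, {\rm (B)} and {\rm (C)}.
\item[(ii)] If $h$ satisfies {\rm (A)}, {\rm (B)}, {\rm (C)} and $h_3 \geq h_4 \geq \cdots \geq h_d=0$, then $h$ is the $h$-vector of a PL $(d-1)$-ball.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\alpha=\delta_3(\max\{h_3-h_2,0\})$.

(i) The rings $S/I$ and $S/J$ of Proposition \ref{interior} give (A) and (B).
If $h_3 \leq h_2$, then (C) follows from $\delta_2(N) \leq N$ and $h_{d-2} \geq h_{d-1}$.

Suppose that $h_3>h_2$. Take $u_1,u_2$ as in Theorem \ref{nec} with $j=3$, and put $c=u_2-h_{d-2} \geq 0$.
Since $u_2 \leq h_2$, the first $M$-vector in that theorem gives
$$\alpha \leq \delta_3(h_3-u_2) \leq u_2-u_1.$$
The second gives $u_1 \geq h_{d-1}+\delta_2(c)$. Hence
$$\alpha \leq c-\delta_2(c)+h_{d-2}-h_{d-1}.$$
By Lemma \ref{count}(i), the right-hand side does not decrease when $c$ is replaced by $h_2-h_{d-2} \geq c$. The resulting inequality is (C).

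(ii) If $h_2=0$, then $h=(1,h_1,0,\dots,0)$ and Remark \ref{attach} applies.
So assume $h_2>0$, which forces $h_1>0$. Put
$$t=\min\{h_1,h_2-\alpha\}.$$
Let $j=3$ if $h_3>h_2$, and let $j=2$ otherwise. Then $h_j \geq h_{j+1} \geq \cdots \geq h_d=0$.
By Remark \ref{attach}, it suffices to show that $(1,t,h_2,\dots,h_d)$ satisfies the other two hypotheses of Theorem \ref{suf} for this $j$.

By (B) and (C), we have $t-h_{d-1} \geq \delta_2(h_2-h_{d-2})$. Together with (B), this shows that
$$(1,t-h_{d-1},h_2-h_{d-2},h_3-h_{d-3})$$
is an $M$-vector.

It remains to prove that $(1,t-1,h_2-t,\max\{h_3-h_2,0\})$ is an $M$-vector.
Since $h_2-t \geq \alpha$, we only need $\delta_2(h_2-t) \leq t-1$.
If $t=h_1$, this holds because (A) gives $h_2-h_1 \leq \binom{h_1}2$.
If $t=h_2-\alpha$, the required inequality is
\begin{equation}
\label{last}
1+\delta_2(\alpha)+\alpha \leq h_2.
\end{equation}
This is clear when $\alpha=0$.
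When $\alpha>0$, consider the first $h_3$ elements of $\PP_3$. They form a down-set, whose degree counts $(1,m_1,m_2,m_3)$ are an $M$-vector.
By Lemma \ref{count}(i) and (A),
$$1+m_1+m_2=\delta_3(h_3) \leq h_2.$$
Hence $m_3 \geq h_3-h_2$, so that $m_2 \geq \alpha$ and $m_1 \geq \delta_2(\alpha)$. This proves \eqref{last}.
\end{proof}

\subsection*{Dimensions five and six}
When $d$ is $6$ or $7$, the extra hypothesis in Theorem \ref{char}(ii) holds for every ball, by Proposition \ref{interior}(i). This gives our main result.

\begin{corollary}
\label{main}
Let $d \in \{6,7\}$. For an integer vector $h=(h_0,\dots,h_d)$, the following are equivalent.
\begin{itemize}
\item[(i)] $h$ is the $h$-vector of a PL $(d-1)$-ball.
\item[(ii)] $h$ is the $h$-vector of a triangulated $(d-1)$-ball.
\item[(iii)] $h$ is the $h$-vector of a homology $(d-1)$-ball.
\item[(iv)] $h$ satisfies {\rm (A)}, {\rm (B)}, {\rm (C)} and $h_3 \geq h_4 \geq \cdots \geq h_d=0$.
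\end{itemize}
\end{corollary}

\begin{remark}
For $d=6$, the proof shows more. If $h$ is the $h$-vector of a $5$-ball and $h_2>0$, then there is a $t \leq h_1$ for which
$$(1,t-1,h_2-t,\max\{h_3-h_2,0\}) \quad \mbox{ and } \quad (1,t-h_5,h_2-h_4)$$
are $M$-vectors. So $h$ comes from the complement construction by attaching $h_1-t$ simplices, as Kolins conjectured.
\end{remark}

\begin{example}
Kolins \cite{Ko} showed that $(1,4,5,7,3,2,0)$ meets the conditions of Billera and Lee but is not the $h$-vector of a ball.
It violates (C), since $\delta_3(2)+\delta_2(2)=4$ while $h_2-h_5=3$.
\end{example}

\subsection*{Higher dimensions}
The numbers of vertices, edges and triangles of $\Delta$ and of $\partial \Delta$ are encoded by $h_i(\Delta)$ and $g_i(\partial \Delta)$ for $i \leq 3$. We can describe them in any dimension.

\begin{corollary}
\label{low}
Let $d \geq 7$. There is a triangulated $(d-1)$-ball $\Delta$ with $h_i(\Delta)=h_i$ and $g_i(\partial \Delta)=g_i$ for $i=1,2,3$ if and only if $(1,h_1,h_2,h_3)$ and $(1,g_1,g_2,g_3)$ are $M$-vectors,
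$$0 \leq h_1-g_1 \leq h_2-g_2 \leq h_3-g_3,$$
and
$$\delta_3\big(\max\{h_3-h_2,0\}\big)+\delta_2(g_2) \leq h_2-h_1+g_1.$$
For $d=6$ the same holds with the additional condition $g_3=0$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{DS}, Proposition \ref{interior}(i) and Theorem \ref{char}(i).
For sufficiency, put $h_0=1$ and $h_d=0$, put $h_{d-i}=h_i-g_i$ for $i=1,2,3$, and put $h_i=h_3$ for $3<i<d-3$. Then apply Theorem \ref{char}(ii).
\end{proof}

For $d \geq 6$, the boundary of a triangulated $(d-1)$-ball is a stacked sphere if and only if its $g_2$ vanishes \cite{Ka2}.
By \eqref{DS} and Proposition \ref{interior}(ii), this happens exactly when $h_i=h_{d-i}$ for $2 \leq i \leq d-2$.
If moreover $h_2=0$, then $h$ is one of the vectors in Remark \ref{attach}. The remaining case is settled by the next statement.

\begin{corollary}
\label{stacked}
Let $d \geq 6$ and $k=\lfloor \frac d2 \rfloor$. Let $h$ be an integer vector with $h_0=1$, $h_d=0$, $h_2>0$ and $h_i=h_{d-i}$ for $2 \leq i \leq d-2$.
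Then $h$ is the $h$-vector of a triangulated $(d-1)$-ball if and only if there is an integer $t$ with $0 \leq h_{d-1} \leq t \leq h_1$ such that
$$(1,t-1,h_2-t,h_3-h_2,\dots,h_k-h_{k-1})$$
is an $M$-vector.
\end{corollary}

\begin{proof}
Suppose that $h$ is the $h$-vector of a ball. Then $h_k \geq h_{d-2}=h_2>0$, so Theorem \ref{nec} applies with $j=k$.
Since $h_{d-i} \leq u_i \leq h_i$, we have $u_i=h_i$ for $i \geq 2$, and we may take $t=u_1$.

Conversely, the conditions give $h_k \geq \cdots \geq h_{d-2}=h_2 \geq t \geq h_{d-1} \geq 0$, and $(1,t-h_{d-1},0,\dots,0)$ is an $M$-vector.
Apply Theorem \ref{suf} to $(1,t,h_2,\dots,h_d)$ with $j=k$, and then use Remark \ref{attach}.
\end{proof}

Finally, we show that the numerical conditions of this paper do not suffice in dimension seven.

\begin{example}
\label{seven}
Let $d=8$ and $h=(1,3,6,4,5,4,3,1,0)$.
This is an $M$-vector, it is nonincreasing from $h_4$ on, and $(h_i-h_{8-i})_{i=0}^4=(1,2,3,0,0)$ is an $M$-vector.
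The conclusion of Theorem \ref{nec} holds for $j=1,2,3,4$, with $u$ equal to $(1,3)$, $(1,3,6)$, $(1,2,3,4)$ and $(1,2,3,4,5)$ respectively.

Suppose that $h$ is the $h$-vector of a homology ball.
Then $S/I$ is a quotient of a polynomial ring in three variables by an ideal with no quadrics and a six-dimensional space of cubics.
The growth from $h_3=4$ to $h_4=5$ is the largest allowed by Macaulay's theorem.
By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, the quotient by these cubics has dimension $i+1$ in every degree $i \geq 3$. So the cubics have a common factor.
As they span a six-dimensional space, they are all the cubics divisible by some linear form $y$.
Since $h_7=1$, there is a nonzero $f \in (J/I)_1$. Then $yf$ is a nonzero element of $(J/I)_2$ which is killed by every linear form.
This contradicts Proposition \ref{interior}(iii).
\end{example}

Two problems are left open by these results.

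\begin{question}
Which vectors are the $h$-vectors of triangulated $7$-balls?
\end{question}

\begin{question}
Is every vector in Corollary \ref{main} the $h$-vector of a ball obtained by deleting a vertex from the boundary complex of a simplicial polytope?
\end{question}

A positive answer to the second question would also settle, in these dimensions, the problem on polytope pairs studied in \cite{BL2}.

\end{document}
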